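\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\swapnumbers
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{Frame Bundles and Equivariant Geometric K-Homology for Proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baum, Higson and Schick that geometric
and analytic equivariant $K$-homology agree on every $G$-finite proper
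$G$-$CW$-complex $X$, where $G$ is a countable discrete group. A frame bundle
exchanges the action of $G$ for an action of a unitary group on a compact
space. This exhibits $X$ as a retract of a $\Spin^c$-manifold, over which the
theorem follows from one bordism argument and Poincar\'e duality. No auxiliary
homology theory is needed.
\end{abstract}

\section{Introduction}

The left-hand side of the Baum-Connes conjecture for a discrete group $G$ has
two definitions. The earlier one \cite{BC} is built from proper $G$-manifolds,
and the later one \cite{BCH} from Kasparov's $KK$-theory. Baum, Higson and
Schick \cite{BHS10} showed that they agree, by proving that the index map
$$
\mu\colon K^G_*(X)\longrightarrow KK^G_*(C_0(X),\C)
$$
from the equivariant version of the Baum-Douglas theory \cite{BD} to Kasparov's
theory is an isomorphism for every $G$-finite proper $G$-$CW$-complex $X$. Our
purpose is to give a simpler proof of their theorem.

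The difficulty is that the geometric groups do not come with exact sequences.
It is overcome in \cite{BHS10} by constructing a third theory, a direct limit
of bordism groups over a directed set of vector bundles on subcomplexes of
$\underline EG$. That theory is shown to be a homology theory, is computed on
orbits, and is compared with the other two. We shall need none of these steps,
nor the theory of standard bundles and approximate identities that supports
them.

Like \cite{BHS10}, we start from the theorem of L\"uck and Oliver \cite{LO}
that $X$ carries an equivariant vector bundle on whose fibers the isotropy
groups act faithfully. We use it only to form the bundle $P$ of unitary frames.
The group $G$ acts freely on $P$, and $P/G$ is a \emph{compact} space with an
action of the \emph{compact} group $U(n)$. So the classical embedding theorems
for compact groups apply. They show that $X$ is a retract of a $G$-compact
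$\Spin^c$-manifold $N$, and that the manifold in any given geometric cycle can
be embedded in a suitable such $N$. We then consider the maps
$$
K^0_G(N)\xrightarrow{\ \alpha\ } K^G_{\dim N}(N)
\xrightarrow{\ \mu\ } KK^G_{\dim N}(C_0(N),\C),
$$
where $\alpha$ regards a bundle over $N$ as a cycle. Embedded cycles lie in the
image of $\alpha$, and $\mu\circ\alpha$ is an isomorphism by Poincar\'e
duality. The theorem follows at once. Besides the L\"uck-Oliver theorem and
classical facts about compact groups, the argument uses the standard calculus
of Kasparov products of Dirac operators, on which it relies more than
\cite{BHS10} does.

The closest earlier work is that of Baum, Oyono-Oyono, Schick and Walter
\cite{BOSW} on compact Lie groups, which develops ideas of Jakob \cite{Jakob}.
The plan of combining a retraction from a manifold with Poincar\'e duality is
theirs. They remark in their introduction that their constructions do not
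generalize to proper actions of discrete groups; the contribution of this paper
is to carry the plan out for such actions, by way of the frame bundle. Guo and
Mathai \cite{GM} used related methods in the case where $G$ is linear and $X$
is itself a $\Spin^c$-manifold. Emerson and Meyer \cite{EM10} use duality to
compare $KK$-theory with a theory of correspondences, which has different
cycles and relations, for spaces satisfying a smoothness hypothesis.

The individual devices have precedents too. Frame bundles are the classical
means of presenting an orbifold as a quotient by a compact group
\cite[Chapter~1]{ALR}, and Pardon \cite{Pardon} realizes finite
orbi-$CW$-complexes, up to homotopy, as compact orbifolds with boundary.
Proposition~\ref{embedded-prop} is a weak form of \cite[Theorem~4.1]{BOSW}. We
prove it without Gysin maps by adapting the Mayer-Vietoris argument that
\cite[Section~8]{BHS10} applies to a ball. Proposition~\ref{duality-prop} is a
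case of Kasparov's duality theorem \cite[Section~4]{Kas88}, and we include a
version of his proof.

\section{Proper Actions}

We fix a countable discrete group $G$. Spaces are locally compact, Hausdorff
and second countable. A $G$-space is \emph{proper} if each compact subset meets
only finitely many of its translates, and \emph{$G$-compact} if it is the union
of the translates of a compact subset. A \emph{$G$-finite proper
$G$-$CW$-complex} is a $G$-space built from finitely many cells $G/H\times D^k$
with $H$ finite; it has both properties. A $G$-space that maps equivariantly to
a proper $G$-space is proper, and an equivariant map from a $G$-compact space
to a proper $G$-space is a proper map.

A \emph{$G$-manifold} will be a smooth manifold with a smooth proper action of
$G$. We call it \emph{closed} if it is $G$-compact and has no boundary. On a
$G$-manifold there is a smooth function $\chi\ge0$ whose translates form a
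locally finite partition of unity. Averaging against $\chi$ gives invariant
metrics and connections, and hence invariant collars and tubular neighborhoods.

A \emph{$G$-bundle} will be an equivariant complex vector bundle. If $Z$ is
proper and $G$-compact, then $K^0_G(Z)$ denotes the Grothendieck group of
$G$-bundles on $Z$. The following routine fact allows us to ignore the
difference between smooth and continuous bundles.

\begin{lemma}\label{smooth-lemma}
On a $G$-compact $G$-manifold $M$, every Hermitian $G$-bundle $E$ is unitarily
isomorphic to a smooth one, which is unique up to smooth isomorphism.
\end{lemma}

\begin{proof}
Choose compactly supported sections $s_1,\dots,s_m$ whose translates span every
fiber. Taking inner products with the sections $gs_i$ embeds $E$ equivariantly
in $M\times\ell^2(G)^m$, and the projection $p(x)$ onto the image of $E_x$ is
norm-continuous in $x$. Approximate $p$ by a smooth self-adjoint function and
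average against $\chi$. This gives a smooth equivariant $q$ with
$\|q-p\|<\frac14$. The spectral projection of $q$ for $(\frac12,\infty)$ is
smooth and within $\frac12$ of $p$, so its range is a smooth $G$-bundle
isomorphic to $E$. Polar decomposition makes the isomorphism unitary. For
uniqueness, approximate and average a continuous isomorphism in the same way.
\end{proof}

\section{Equivariant Geometric K-Homology}

We recall the definitions from \cite[Section~3]{BHS10}. A complex $G$-bundle
has a natural $G$-$\Spin^c$-structure, and $G$-$\Spin^c$-structures on two of
the real bundles $V_1$, $V_2$ and $V_1\oplus V_2$ determine one on the third.
Boundaries are given $\Spin^c$-structures by putting the outward normal first.

\begin{definition}
A \emph{cycle} for a $G$-space $X$ is a triple $(M,E,f)$, where $M$ is a closed
$G$-$\Spin^c$-manifold, $E$ is a smooth $G$-bundle on $M$, and $f\colon M\to X$
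is continuous and equivariant. The components of $M$ need not all have the same
dimension.
\end{definition}

Let $V$ be a $G$-$\Spin^c$-vector bundle of rank $2k$ over $M$. The sphere
bundle $\pi\colon\widehat M\to M$ of $\R\oplus V$ is a $G$-$\Spin^c$-manifold,
as the boundary of the ball bundle. There is a $\Spin^c(2k{+}1)$-equivariant
bundle on $S^{2k}$ for which the twisted Dirac operator has as its index the
trivial one-dimensional representation. It determines an associated $G$-bundle
$F$ on $\widehat M$.

\begin{definition}
The group $K^G_*(X)$ consists of cycles, added by disjoint union and taken
modulo the equivalence relation generated by the following relations.
\begin{enumerate}[\rm (a)]
\item \emph{Direct sum:} $(M,E_1,f)\sqcup(M,E_2,f)\sim(M,E_1\oplus E_2,f)$.
\item \emph{Bordism:} $(M_1,E_1,f_1)\sim(M_2,E_2,f_2)$ if $M_1\sqcup-M_2$ is
the boundary of a $G$-compact $G$-$\Spin^c$-manifold over which the bundles and
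maps extend equivariantly. Here $-M_2$ has the opposite $\Spin^c$-structure.
\item \emph{Modification:}
$(M,E,f)\sim(\widehat M,F\otimes\pi^*E,f\circ\pi)$.
\end{enumerate}
It is graded by the dimension of $M$ modulo $2$.
\end{definition}

By (a) and Lemma~\ref{smooth-lemma}, there is a class $[M,a,f]\in K^G_*(X)$ for
every $a\in K^0_G(M)$, and it is additive in $a$. By (b), it depends only on
the equivariant homotopy class of $f$, and it vanishes if $M$ bounds a manifold
over which $a$ and $f$ extend. An equivariant map $h\colon X\to X_1$ induces a
homomorphism by the formula $h_*[M,a,f]=[M,a,h\circ f]$.

\section{Equivariant Kasparov Theory}

In this section we shall list the properties of Dirac operators that we need,
and then state the main theorem.

For $G$-spaces $Z_1$ and $Z_2$ we abbreviate the $\Z/2\Z$-graded group
$KK^G_*(C_0(Z_1),C_0(Z_2))$ to $KK^G(Z_1,Z_2)$. If both spaces map
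equivariantly to a space $S$, then we write $KK^G_S(Z_1,Z_2)$ for the
$C_0(S)$-linear version $\mathcal RKK^G_*(S;C_0(Z_1),C_0(Z_2))$; see
\cite[Section~2]{Kas88}. The degree zero part of $KK^G_S(S,S)$ is the
representable $K$-theory group $RK^0_G(S)$. We denote the Kasparov product by
$x\cdot y$, composing from left to right, and the exterior product, which is
graded commutative, by $x\times y$. The maps that forget linearity over a base
preserve products, and we omit them from the notation.

A $G$-bundle $E$ on $S$ has a class $[E]\in RK^0_G(S)$. A proper equivariant
map $f\colon Z\to S$ has a class $f^*\in KK^G_S(S,Z)$, and $f_*x=f^*\cdot x$.
An equivariant submersion $p\colon Z\to S$ from a $G$-manifold, with a
$G$-$\Spin^c$-structure on its vertical tangent bundle, has a class
$p_!\in KK^G_S(Z,S)$. It is given by the Dirac operators on the fibers and does
not depend on the metric. For the map from a $G$-$\Spin^c$-manifold $M$ to a
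point, this is the Dirac class $[M]$. For the projection $S\times M\to S$ it is
$1\times[M]$, and for an open inclusion it is the class of extension by zero.

We shall use the following standard facts.
\begin{enumerate}[\rm (K1)]
\item The class $[M,E]$ of the Dirac operator on $M$ twisted by $E$ is
$[E]\cdot[M]$. If $y\in KK^G_S(Z_1,Z_2)$, and if $E_1$ and $E_2$ are the
pullbacks to $Z_1$ and $Z_2$ of a $G$-bundle on $S$, then
$[E_1]\cdot y=y\cdot[E_2]$.
\item If $p\colon Z_1\to Z_2$ and $q\colon Z_2\to S$ are submersions as above,
and the fibers of $p$ are even-dimensional (for instance, if $p$ is an open
inclusion), then $(q\circ p)_!=p_!\cdot q_!$ in $KK^G_S(Z_1,S)$.
\item If $p\colon V\to S$ is a $G$-$\Spin^c$-vector bundle over a $G$-manifold,
then $p_!$ has an inverse in $KK^G_S(S,V)$.
\item If $W$ is a $G$-compact $G$-$\Spin^c$-manifold with boundary and $E$ is a
$G$-bundle on $W$, then the connecting homomorphism of the pair
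$(W,\partial W)$ takes $[W\setminus\partial W,E]$ to $\pm[\partial W,E]$.
\end{enumerate}
For (K1) see \cite[Section~2]{Kas88} and \cite{CS}. For (K2) see
\cite[Section~2]{CS} and, in the equivariant case, \cite[Section~4.3]{KS}. Fact
(K3) is Bott periodicity in the form of the Thom isomorphism
\cite[Section~5]{Kas80}, \cite[Section~7]{LeGall}. Fact (K4) is proved by
restricting to a collar \cite[Chapter~11]{HR}, which here is chosen invariant.

That $\mu$ is well defined is a prerequisite of the main theorem. For
completeness we recall the argument; compare \cite{BHS07,BOSW}.

\begin{proposition}
For proper $G$-compact spaces $X$, the formula $\mu[M,E,f]=f_*[M,E]$ defines a
natural homomorphism $\mu\colon K^G_*(X)\to KK^G_*(C_0(X),\C)$.
\end{proposition}

\begin{proof}
Compatibility with direct sums and naturality are clear. By (K4), the class
$[\partial W,E]$ maps to zero in $KK^G(W,\pt)$. Applied to a cylinder this
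gives $[-M,E]=-[M,E]$, and applied to a general $W$ it then gives bordism
invariance. For a modification, $\pi^*\cdot[F]\cdot\pi_!\in RK^0_G(M)$ is the
index of the family of twisted Dirac operators on the spheres, which is $1$ by
the choice of $F$. So by (K1) and (K2),
$$
\pi_*[\widehat M,F\otimes\pi^*E]
=\pi^*\cdot[\pi^*E]\cdot[F]\cdot\pi_!\cdot[M]=[E]\cdot[M]=[M,E].\qedhere
$$
\end{proof}

\begin{theorem}[Baum, Higson and Schick]\label{main-theorem}
Let $X$ be a $G$-finite proper $G$-$CW$-complex and let $j\in\{0,1\}$. Then
$$
\mu\colon K^G_j(X)\longrightarrow KK^G_j(C_0(X),\C)
$$
is an isomorphism.
\end{theorem}

From now on $X$ and $j$ are as in the theorem.

\section{The Frame Bundle}

\begin{theorem}[{L\"uck and Oliver \cite[Corollary~2.7]{LO}}]
There is a $G$-bundle on $X$ whose fiber at each point is a nonzero multiple of
the regular representation of the isotropy group of that point.\qed
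\end{theorem}

Adding trivial summands if necessary, we obtain a Hermitian $G$-bundle of
constant rank $n$ on whose fibers the isotropy groups act faithfully. Let $P$
be its bundle of unitary frames and let $L=U(n)$. Then $P$ is a
$G{\times}L$-space. Both $G$ and $L$ act freely and properly on it, and
$P/L=X$. We set
$$
Y=P/G,
$$
so that $P\to Y$ is a covering. Over a cell $G/H\times D^k$ of $X$ the bundle
is pulled back from a faithful representation $H\to L$, and so the
corresponding part of $Y$ is a cell $L/H\times D^k$. Thus \emph{$Y$ is a finite
$L$-$CW$-complex}.

More generally, if $Z$ is $G$-compact and $f\colon Z\to X$ is equivariant, then
we set
$$
\widetilde Z=f^*P\qquad\text{and}\qquad Z'=\widetilde Z/G .
$$
The $L$-space $Z'$ is compact, and $f$ induces an $L$-map $f'\colon Z'\to Y$.
If $Z$ is a closed $G$-manifold, then by Lemma~\ref{smooth-lemma} we may regard
$\widetilde Z\to Z$ as a smooth principal bundle, and $Z'$ is then a compact
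smooth $L$-manifold without boundary.

\begin{lemma}\label{descent-lemma}
For $Z$ as above, there is an isomorphism $K^0_G(Z)\cong K^0_L(Z')$ that is
compatible with restriction to closed invariant subsets. Moreover the natural
map $K^0_G(Z)\to RK^0_G(Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $L$ and $G$ act freely and properly on $\widetilde Z$, pullback
identifies both $G$-bundles on $Z$ and $L$-bundles on $Z'$ with
$G{\times}L$-bundles on $\widetilde Z$. This proves the first statement.
Representable $K$-theory is likewise unchanged on dividing by a closed normal
subgroup that acts freely and properly \cite[Theorem~3.4]{Kas88}, so that
pullback gives isomorphisms
$$
RK^0_G(Z)\cong RK^0_{G\times L}(\widetilde Z)\cong RK^0_L(Z').
$$
Finally $K^0_L(Z')\to RK^0_L(Z')$ is an isomorphism because $L$ and $Z'$ are
compact (see \cite[Proposition~2.20]{Kas88} and \cite[Section~2]{EM09}).
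\end{proof}

We shall apply to $L$ two classical embedding theorems. In both,
representations are real and finite-dimensional.

\begin{theorem}\label{classical-theorem}
Let $L$ be a compact Lie group.
\begin{enumerate}[\rm (a)]
\item {\rm (Mostow and Palais \cite[Section~VI.4]{Bredon})} A compact smooth
$L$-manifold has a smooth equivariant embedding in a representation of $L$.
\item {\rm (Jaworowski \cite{Jaw})} A finite $L$-$CW$-complex embeds
equivariantly in a representation of $L$, as an equivariant retract of an
invariant open subset.\qed
\end{enumerate}
\end{theorem}

Jaworowski proves (b) for every compact, metrizable, finite-dimensional
$L$-space with finitely many orbit types whose fixed sets are Euclidean
neighborhood retracts. A finite $L$-$CW$-complex is such a space, since its
fixed sets are built by attaching finitely many compact manifolds along their
boundaries.

The next result is the main step of the proof.

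\begin{proposition}\label{retract-prop}
Let $M$ be a closed $G$-manifold, possibly empty, and let $f\colon M\to X$ be
equivariant. There exist
\begin{enumerate}[\rm (a)]
\item a closed $G$-$\Spin^c$-manifold $N$ of constant dimension congruent to
$j$ modulo $2$,
\item equivariant maps $s\colon X\to N$ and $r\colon N\to X$ with
$r\circ s=\Id$, and
\item a smooth equivariant embedding $\iota\colon M\to N$ of positive
codimension that is equivariantly homotopic to $s\circ f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work with $L$. By Theorem~\ref{classical-theorem}, we may regard $Y$
as an equivariant retract of an invariant open subset $O_1$ of a representation
$R_1$, and there is a smooth equivariant embedding $e$ of $M'$ in a
representation $R_2$. Approximating $f'$ and averaging over $L$, we obtain a
smooth $L$-map $h\colon M'\to R_1$ so close to $f'$ that the linear homotopy
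between them stays in $O_1$. Let $O=O_1\times R_2$. There is an equivariant
retraction $\rho$ of $O$ onto $Y=Y\times\{0\}$, and the map
$f'\colon M'\to Y\subseteq O$ is linearly homotopic within $O$ to the embedding
$(h,e)$.

Next we return to $G$. Pull back the covering $P\to Y$ along $\rho$ to obtain
$$
\widetilde O=\{\,(o,u)\in O\times P : \rho(o)=Gu\,\}.
$$
This is a covering space of $O$, and hence a smooth manifold on which
$G\times L$ acts smoothly. It contains $P$ as an equivariant retract, so $L$
acts freely on it. Therefore
$$
U=\widetilde O/L
$$
is a smooth manifold with a smooth $G$-action, and it contains $P/L=X$ as an
equivariant retract. In particular the action is proper.

Lift the linear homotopy to a homotopy $\widetilde M\times[0,1]\to\widetilde O$
that starts at the natural map $\widetilde M\to P$. The lift is
$G{\times}L$-equivariant because it is unique. Its final map is a map of
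principal $G$-bundles covering the embedding $(h,e)$, so it is an injective
immersion. Dividing by the free actions of $L$, we obtain a $G$-homotopy in $U$
from $f$ to an injective immersion $M\to U$. This immersion is a proper map,
and hence an embedding.

Now replace $U$ by $TU\times\R^{2+j}$, which contains it as a retract. The
tangent bundle of $TU$ is the pullback of $TU\otimes\C$. So the new $U$ is a
$G$-$\Spin^c$-manifold of dimension congruent to $j$, in which $M$ has positive
codimension.

It remains to replace $U$ by a closed manifold. The union of $X$ and the image
of the homotopy is $G$-compact, so there is a smooth invariant function
$\varphi\colon U\to[0,\infty)$ with $G$-compact support that is at least $1$ on
this union. Choose a regular value $\lambda\in(0,1)$ of $\varphi$ and set
$$
N=\{\,(u,t)\in U\times\R : \varphi(u)-t^2=\lambda\,\}.
$$
This regular level set is a closed $G$-manifold of the same dimension as $U$.
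It bounds a domain in $U\times\R$, so it has a $G$-$\Spin^c$-structure. The map
$u\mapsto(u,\sqrt{\varphi(u)-\lambda}\,)$ embeds the open set
$\{\varphi>\lambda\}$ in $N$. Composing with it gives $s$, $\iota$ and the
homotopy between $s\circ f$ and $\iota$. For $r$ we take the projection
$N\to U$ followed by the retraction onto $X$.
\end{proof}

\section{The Case of a Manifold}

In this section $N$ is a closed $G$-$\Spin^c$-manifold of constant dimension
congruent to $j$ that maps equivariantly to $X$. Define
$$
\alpha\colon K^0_G(N)\longrightarrow K^G_j(N),\qquad \alpha(b)=[N,b,\Id].
$$

\begin{proposition}\label{embedded-prop}
Let $(M,E,\iota)$ be a cycle for $N$ in which $\iota$ is a smooth embedding of
positive even codimension. Then $[M,E,\iota]$ lies in the image of $\alpha$.
\end{proposition}

\begin{proof}
By additivity we may assume that $M$ has constant dimension. Its normal bundle
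$V$ inherits a $G$-$\Spin^c$-structure from $TM$ and $TN$. Consider the
cylinder $T=[-1,1]\times N$ and its projection $p\colon T\to N$. Let $B$ be a
closed invariant tubular neighborhood of $\{0\}\times M$ in the interior of
$T$, and let $C$ be the closure of $T\setminus B$. Then $B$ is the ball bundle
of $\R\oplus V$, so $B\cap C=\partial B$ is the manifold $\widehat M$ obtained
by modification along $V$. Contracting $B$ radially shows that
$p|_{\widehat M}$ is homotopic to $\iota\circ\pi$. Therefore
$$
[M,E,\iota]=[\widehat M,a,p],\qquad\text{where}\quad
a=[F\otimes\pi^*E]\in K^0_G(\widehat M).
$$

The compact $L$-space $T'=[-1,1]\times N'$ is the union of the closed invariant
subsets $B'$ and $C'$. So there is a Mayer-Vietoris sequence in Segal's
equivariant $K$-theory \cite{Segal},
$$
K^0_L(B')\oplus K^0_L(C')\to K^0_L(B'\cap C')\to K^1_L(T')\to
K^1_L(B')\oplus K^1_L(C').
$$
The last map is injective, because $C'$ contains the deformation retract
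$\{1\}\times N'$ of $T'$. Hence the first map is surjective. By
Lemma~\ref{descent-lemma} we can write
$$
a=a_B|_{\widehat M}+a_C|_{\widehat M},\qquad
a_B\in K^0_G(B),\quad a_C\in K^0_G(C).
$$
The first summand contributes nothing to $[\widehat M,a,p]$, since $\widehat M$
bounds $B$. The boundary of $C$ consists of $-\widehat M$ and the two ends of
the cylinder, and so
$$
[M,E,\iota]=[\widehat M,a_C|_{\widehat M},p]
=\alpha\bigl(a_C|_{\{1\}\times N}-a_C|_{\{-1\}\times N}\bigr).\qedhere
$$
\end{proof}

\begin{proposition}\label{duality-prop}
The map $\mu\circ\alpha\colon K^0_G(N)\to KK^G_j(C_0(N),\C)$ is an isomorphism.
\end{proposition}

\begin{proof}
Identify $K^0_G(N)$ with $RK^0_G(N)$ by Lemma~\ref{descent-lemma}. By (K1), the
map in question is $b\mapsto b\cdot[N]$.

Fix an invariant metric on $N$. Its injectivity radius is positive because $N$
is $G$-compact; let $\varepsilon>0$ be smaller. Let $\Delta$ be the set of
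pairs of points at distance less than $\varepsilon$, let
$i\colon\Delta\to N\times N$ be the inclusion, and let $p,q\colon\Delta\to N$
be the two projections. By (K2),
$$
p_!=i_!\cdot(1\times[N])\qquad\text{and}\qquad q_!=i_!\cdot([N]\times1).
$$
The exponential map and a radial rescaling identify each of $p$ and $q$ with
the vector bundle $TN\to N$, so both classes are invertible by (K3). Regard
$\Delta$ and $N\times N$ as spaces over $N$ through the first coordinate, and
define
$$
\delta\colon KK^G_j(C_0(N),\C)\longrightarrow RK^0_G(N),\qquad
\delta(x)=p_!^{-1}\cdot i_!\cdot(1\times x).
$$

Let $E$ be a $G$-bundle on $N$. The maps $p$ and $q$ are equivariantly
homotopic along geodesics, so $[q^*E]=[p^*E]$. Using (K1) we find that
$$
\delta([E]\cdot[N])
=p_!^{-1}\cdot[q^*E]\cdot i_!\cdot(1\times[N])
=p_!^{-1}\cdot[p^*E]\cdot p_!=[E].
$$
Hence $\delta$ is a left inverse to $\mu\circ\alpha$, which is therefore
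injective.

In the other direction, graded commutativity of the exterior product gives
$(1\times x)\cdot[N]=\pm([N]\times1)\cdot x$, and so
$$
\delta(x)\cdot[N]=\pm\,p_!^{-1}\cdot i_!\cdot([N]\times1)\cdot x
=\pm\,(p_!^{-1}\cdot q_!)\cdot x .
$$
Since $p_!^{-1}\cdot q_!$ is an invertible element of degree zero in
$KK^G(N,N)$, it follows that $\mu\circ\alpha$ is surjective.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
To prove surjectivity, let $x\in KK^G_j(C_0(X),\C)$. Choose $N$, $s$ and $r$ by
applying Proposition~\ref{retract-prop} to the empty manifold. By
Proposition~\ref{duality-prop}, $s_*x=\mu(\alpha(b))$ for some
$b\in K^0_G(N)$. Then
$$
x=r_*s_*x=\mu[N,b,r].
$$

To prove injectivity, let $\xi=[M,E,f]\in K^G_j(X)$ and suppose that
$\mu(\xi)=0$. Choose $N$, $s$, $r$ and $\iota$ by applying
Proposition~\ref{retract-prop} to $M$ and $f$. Every component of $M$ has
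positive even codimension in $N$, so by Proposition~\ref{embedded-prop},
$$
s_*\xi=[M,E,\iota]=\alpha(b)
$$
for some $b\in K^0_G(N)$. Since $\mu(\alpha(b))=s_*\mu(\xi)=0$,
Proposition~\ref{duality-prop} shows that $b=0$. Hence $\xi=r_*s_*\xi=0$.
\end{proof}

\begin{remark}
The proof gives a formula for the inverse: $\mu^{-1}(x)=[N,\delta(s_*x),r]$ for
any $N$, $s$ and $r$ as in (a) and (b) of Proposition~\ref{retract-prop}. In
particular, all the classes in $K^G_j(X)$ are carried by a single manifold and
a single map to $X$.
\end{remark}

\section{The Baum-Connes Assembly Map}

Let $\underline EG$ be a universal proper $G$-$CW$-complex. Since $\mu$ is
natural, Theorem~\ref{main-theorem} gives an isomorphism
$$
\varinjlim_{X\subseteq\underline EG}K^G_j(X)\ \cong\
\varinjlim_{X\subseteq\underline EG}KK^G_j(C_0(X),\C),
$$
with both limits taken over the $G$-finite subcomplexes. The group on the right
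is the domain of the assembly map in \cite{BCH}. As explained in
\cite[Section~9]{BHS10}, the group on the left is the domain of the assembly
map in \cite{BC}, and the isomorphism carries one assembly map to the other.
Thus we recover the equivalence of the two forms of the conjecture for
countable discrete groups.

\end{document}
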